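\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A short proof of property \emph{T} for universal lattices,\\ and unbounded rank expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that $\EL_d(R)$, for $d\geq 3$ and any ring $R$ with $k$ generators, has Kazhdan constant at least of order $(d+k)^{-1/2}$. It consists of one identity for six orthogonal projections and three inequalities for a spectral measure.

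Kassabov's theorems on universal lattices and on expansion in $\SL_{3l}(\F_p)$ follow with his generating sets and with constants at least as good as those he states. Neither bounded generation nor $K$-theory is needed.
\end{abstract}

{
\renewcommand{\thetheorem}{\arabic{theorem}}
\section*{Introduction}

For an associative ring $R$ with $1$, let $\EL_d(R)$ be the group generated by the elementary $d\times d$ matrices over $R$. When $R$ is a polynomial ring or a free ring over $\Z$, these groups are called \emph{universal lattices}. Kassabov~\cite{Kas} observed that $\EL_3(\Z\la x_1,x_2\ra)$ maps onto every $\SL_{3l}(\F_p)$, and used this to construct expanders from groups of Lie type of unbounded rank. The purpose of this paper is to give a simpler proof of his results.

\begin{definition}
Let $S$ be a finite generating set of a group $G$. The \emph{Kazhdan constant} is
$$
\KC(G;S)=\inf_{\rho,v}\ \max_{s\in S}\|\rho(s)v-v\|,
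$$
where $\rho$ runs over the unitary representations of $G$ without nonzero invariant vectors and $v$ runs over their unit vectors. Allowing only representations with finite image gives the \emph{$\tau$-constant} $\tau(G;S)\geq\KC(G;S)$. Positivity of these numbers is called \emph{property T} and \emph{property $\tau$}, respectively.
\end{definition}

In~\cite{Kas} the infima are taken over irreducible representations, which can only increase them.

Suppose that $x_1,\dots,x_k$ generate $R$ as a ring with $1$. We use the generating set of~\cite{Kas},
$$
S_{d,k}=\{e_{ij}(\pm1)\mid i\neq j\}\ \cup\ \{e_{ij}(\pm x_n)\mid |i-j|=1,\ 1\leq n\leq k\}.
$$

\begin{theorem}
\label{main}
For every $d\geq3$ and every ring $R$ generated by $k\geq 0$ elements, the group $\EL_d(R)$ has property T. More precisely,
$$
\KC(\EL_d(R);S_{d,k})\geq\frac1{48L},\qquad\text{where } L=3+\sqrt{d+k+22}.
$$
\end{theorem}

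Kassabov~\cite[Theorem~5]{Kas}\footnote{Numbers refer to the February 2005 arXiv version of~\cite{Kas}.} proved property \emph{T}, with an explicit constant, under the additional hypothesis that $\EL_d(R)$ is boundedly generated by elementary matrices. Ershov and Jaikin-Zapirain~\cite{EJ} removed this hypothesis and obtained a constant of the same order as ours. So what is new in Theorem~\ref{main} is its proof.

The proofs in~\cite{Kas,EJ,Mim} all have two steps, following Shalom~\cite{Sh}, and so does ours.

\medskip

\emph{From the generators to the root subgroups.} This step is relative property \emph{T}. The argument of Burger~\cite{Bur}, Shalom~\cite{Sh} and Kassabov~\cite[\S2]{Kas} first treats $\Z$, by cutting a torus into triangles. It then treats the variables $x_n$ by a separate argument with a valuation on the dual of $R$. We keep their spectral measure and Kassabov's use of piecewise shears, but replace the valuation by a norm for which the integer $5$ behaves like one more variable. A single argument then covers both cases, and the torus is not needed.

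\medskip

\emph{From the root subgroups to the whole group.} Kassabov uses bounded generation of finite quotients, which involves Steinberg symbols and commutator width. Ershov and Jaikin-Zapirain use six block subgroups and a spectral criterion for graphs of groups~\cite[Theorem~5.5]{EJ}. Mimura~\cite{Mim} gave a simpler argument for this step, with affine actions and ultraproducts. It yields no constant, and it quotes the first step from~\cite{Kas}.

We take six block subgroups as in~\cite{EJ}, add up the projections onto the complements of their fixed spaces, and square the sum. Proving a gap by an inequality $\Delta^2\geq c\Delta$ is a familiar method, both for sums of projections~\cite{Kn} and for group Laplacians~\cite{Oz1}. Our grouping of the terms of $\Delta^2$ is the one used for Laplacians by Kaluba, Kielak and Nowak~\cite{KKN} and by Ozawa~\cite{Oz2}. For Laplacians the resulting Heisenberg terms are hard to control. The observation made here is that for projections each of them is a square plus a product of commuting projections.

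\medskip

There are other arguments under additional hypotheses. For $\SL_d(\F_p[x_1,\dots,x_k])$ with $p\geq5$, pairwise angle estimates suffice~\cite{EJ,Kas2}. For $\F_2$-algebras, a direct treatment of the first step appears in~\cite[Lemma~10]{LIN}, where the second step is quoted from~\cite{EJ}. Sauer and Schesler~\cite{SS} obtain property \emph{T} for sufficiently large $d$ by taking ultralimits of affine actions.

The only outside result in our proof of Theorem~\ref{main} is the spectral theorem. The other main theorems of~\cite{Kas} are quick consequences.

\subsection*{Constants for commutative universal lattices.}

The following contains Theorems~6 and~11 of~\cite{Kas}, which concern the $\tau$-constant. The second of these is the case $k=sl$ of part b).

\begin{theorem}
\label{comm}
Let $G_{d,k}=\SL_d(\Z[x_1,\dots,x_k])$ with $d\geq3$.

a) We have
$$
\tau(G_{d,k};S_{d,k})\geq\KC(G_{d,k};S_{d,k})\geq\frac1{240\sqrt{d+k}}\geq\frac1{800\sqrt d\,\bigl(1+(k/d)^{3/2}\bigr)}.
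$$

b) If $k\leq sl^2$, then $G_{3l,k}$ has a generating set of at most $28+8s$ elements with Kazhdan constant at least $1/\bigl(48(3+\sqrt{s+27})\bigr)$.
\end{theorem}

\subsection*{Expanders of unbounded rank.}

For prime $q$ the next statement is~\cite[Theorem~9]{Kas}.

\begin{theorem}
\label{exp}
For every prime power $q$ and every $l\geq1$, the group $\SL_{3l}(\F_q)$ has an explicit symmetric generating set of at most $28$ elements with Kazhdan constant greater than $1/400$. In the corresponding Cayley graph, every set $A$ of at most half of the vertices has at least $1.5\times10^{-6}|A|$ neighbours outside $A$.
\end{theorem}

Lubotzky and Weiss~\cite[Example~4.3]{LW} found a finitely generated dense amenable subgroup of $\prod_n\SL_n(\F_p)$, and hence of the product below. Kassabov~\cite[Theorem~10]{Kas} added a dense subgroup with property $\tau$. This was strengthened to property \emph{T} in~\cite[\S6.3]{EJ}, and we recover the stronger form.

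\begin{theorem}
\label{dense}
For every prime $p$, the compact group $\prod_{l\geq3}\SL_{3l}(\F_p)$ has a finitely generated dense subgroup with property T.
\end{theorem}

Section~\ref{outline} deduces Theorem~\ref{main} from two propositions. They are proved in Sections~\ref{relative} and~\ref{gap}, which are independent of each other. Theorems~\ref{comm}, \ref{exp} and~\ref{dense} are proved in Section~\ref{applications}.

\subsection*{Notations}

We write $e_{ij}$ for the matrix units, $e_{ij}(r)=\Id+re_{ij}$ for $i\neq j$, and $[g,h]=ghg^{-1}h^{-1}$. For distinct $i,j,l$ we have
\begin{equation}
\label{st}
[e_{ij}(r),e_{jl}(r')]=e_{il}(rr').
\end{equation}
This shows that $S_{d,k}$ generates $G=\EL_d(R)$.

In Sections~\ref{outline}--\ref{gap}, $\rho$ is a unitary representation of $G$ on a Hilbert space $\HH$. For a subgroup $X$, let $\HH^X$ be the space of $X$-fixed vectors, $p_X$ the orthogonal projection onto it, and $q_X=1-p_X$. If $\rho(X)$ and $\rho(Y)$ commute elementwise, then each of them preserves the fixed space of the other. So in this case $p_X$ and $p_Y$ commute, and $p_Xp_Y$ is the projection onto $\HH^X\cap\HH^Y$.
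}

\section{Proof of Theorem~\ref{main}}
\label{outline}

Divide the indices into three blocks
$$
I_1=\{1\},\qquad I_2=\{2,\dots,d-1\},\qquad I_3=\{d\}.
$$
For distinct $\alpha,\beta\in\{1,2,3\}$, let $X_{\alpha\beta}$ be the abelian group generated by all $e_{ij}(r)$ with $i\in I_\alpha$, $j\in I_\beta$ and $r\in R$. By~\eqref{st} these six groups generate $G$. Put
$$
q_{\alpha\beta}=q_{X_{\alpha\beta}},\qquad\Delta=\sum_{\alpha\neq\beta}q_{\alpha\beta}.
$$

\begin{proposition}
\label{rel}
If $\|\rho(s)v-v\|\leq\epsilon$ for all $s\in S_{d,k}$, then $\|q_{\alpha\beta}v\|^2\leq32L^2\epsilon^2$ for all $\alpha\neq\beta$.
\end{proposition}

\begin{proposition}
\label{sos}
We have $\Delta^2\geq\Delta/12$.
\end{proposition}

\noindent
\textbf{Proof of Theorem~\ref{main}:}
Suppose that $\HH^G=0$. The operator $\Delta$ is positive, and its kernel is $\bigcap\HH^{X_{\alpha\beta}}=0$. By Proposition~\ref{sos} its spectrum does not meet $(0,1/12)$, so $\Delta\geq1/12$. Let $v$ be a unit vector and let $\epsilon=\max_{s\in S_{d,k}}\|\rho(s)v-v\|$. Proposition~\ref{rel} gives
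$$
1\leq12\la\Delta v,v\ra=12\sum_{\alpha\neq\beta}\|q_{\alpha\beta}v\|^2\leq12\cdot6\cdot32\,L^2\epsilon^2=(48L\epsilon)^2.\quad\square
$$

\section{Relative property \emph{T} of the block subgroups}
\label{relative}

Let $V\simeq R^{d-1}$ be the last column, that is, the group generated by the $e_{id}(r)$. Under the hypothesis of Proposition~\ref{rel} we shall show that
\begin{equation}
\label{column}
\|q_Vv\|^2\leq32L^2\epsilon^2.
\end{equation}
This is enough. Each $X_{\alpha\beta}$ lies in the first or last row or column, and $q_X\leq q_V$ when $X\subset V$. The other three cases reduce to the last column by reversing the order of the indices and by the isomorphism $g\mapsto(g^t)^{-1}$ onto $\EL_d(R^{opp})$. Both operations respect $S_{d,k}$.

Let $R^*=\Hom(R,\R/\Z)$ be the compact dual of the additive group of $R$. For $\phi\in R^*$ and $t\in R$, define $\phi t\in R^*$ by $(\phi t)(r)=\phi(tr)$. Write $|\theta|$ for the distance from $\theta\in\R/\Z$ to $0$, and set
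$$
N(\phi)=\max_w\ 5^{-\ell(w)}|\phi(w)|.
$$
Here $w$ runs over the words in $x_1,\dots,x_k$, including the empty word $1$, and $\ell(w)$ is the length. The maximum exists because $|\phi(w)|\leq1/2$ and there are finitely many words of each length. The function $N$ is Borel and satisfies $N(-\phi)=N(\phi)$ and $N(\phi+\psi)\leq N(\phi)+N(\psi)$. It vanishes only at $0$, since the words span $R$.

\begin{lemma}
\label{stretch}
If $|\phi(1)|\leq1/10$, then $N(\phi t)\geq5N(\phi)$ for some $t$ in the list $5,x_1,\dots,x_k$.
\end{lemma}
\textbf{Proof:}
If the maximum is attained at the empty word, take $t=5$ and use $|\phi(5)|=5|\phi(1)|$. If it is attained at $w=x_nw'$, take $t=x_n$ and use $(\phi x_n)(w')=\phi(w)$. $\square$

\medskip

The dual of $V$ consists of the tuples $\chi=(\chi_1,\dots,\chi_{d-1})$ with $\chi_i\in R^*$. By the spectral theorem for abelian groups~\cite[Appendix~D]{BHV}, it carries a unique projection valued Borel measure $P$ such that
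$$
\rho(u)=\int\exp(2\pi\sqrt{-1}\,\chi(u))\,dP(\chi)\qquad\text{for }u\in V.
$$
We have $P(\{0\})=p_V$. An element $g$ normalizing $V$ acts on the dual by $(g\chi)(u)=\chi(g^{-1}ug)$, and uniqueness gives $\rho(g)P(E)\rho(g)^{-1}=P(gE)$. In particular, for distinct $i,j<d$,
$$
e_{ij}(-t)\ \text{ replaces }\ \chi_j\ \text{ by }\ \chi_j+\chi_it\ \text{ and fixes the other coordinates.}
$$
Put $m(E)=\|P(E)v\|$. Then $m^2$ is a measure, so $m$ is monotone and subadditive. The next lemma is a form of~\cite[Lemma~2.5]{Kas}.

\begin{lemma}
\label{move}
Let $E$ be the disjoint union of Borel sets $E_1,\dots,E_n$, and let $g_1,\dots,g_n$ normalize $V$. If the sets $g_iE_i$ are disjoint subsets of a Borel set $F$, then
$$
m(E)\leq m(F)+\Bigl(\sum_i\|\rho(g_i)v-v\|^2\Bigr)^{1/2}.
$$
\end{lemma}
\textbf{Proof:}
We have $m(E_i)=\|P(g_iE_i)\rho(g_i)v\|\leq m(g_iE_i)+\|\rho(g_i)v-v\|$. Now apply the triangle inequality in $\R^n$. $\square$

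\medskip

\noindent
\textbf{Proof of Proposition~\ref{rel}:}
Partition the nonzero characters of $V$ into four sets:
$$
\begin{array}{ll}
A=\{N(\chi_1)>2N(\chi_2)\},\quad & B=\{0<\tfrac12N(\chi_1)\leq N(\chi_2)\leq2N(\chi_1)\},\\[3pt]
C=\{N(\chi_2)>2N(\chi_1)\}, & D=\{\chi_1=\chi_2=0,\ \chi\neq0\}.
\end{array}
$$
The generators used below remain in $S_{d,k}$ when the indices $1$ and $2$ are exchanged, so we may assume that $m(C)\leq m(A)$. We apply Lemma~\ref{move} three times.

\smallskip

\emph{Moving $A$ into $B$.} On $A$ we have $\frac12N(\chi_1)<N(\chi_2+\chi_1)<\frac32N(\chi_1)$. Thus $e_{12}(-1)A\subset B$, and
\begin{equation}
\label{one}
m(A)\leq m(B)+\epsilon.
\end{equation}

\emph{Moving $A\cup B$ into $C$.} Let $W=\{|\chi_1(1)|>1/10\}$. Since $2\sin(\pi/10)>1/2$, the spectral formula for $e_{1d}(1)$ gives
$$
\tfrac12m(W)\leq\|\rho(e_{1d}(1))v-v\|\leq\epsilon.
$$
Split $(A\cup B)\setminus W$ according to the first $t$ in the list $5,x_1,\dots,x_k$ with $N(\chi_1t)\geq5N(\chi_1)$, which exists by Lemma~\ref{stretch}. Apply $e_{12}(-t)$ to the corresponding piece. The image lies in $C$, because
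$$
N(\chi_2+\chi_1t)\geq5N(\chi_1)-2N(\chi_1)>2N(\chi_1).
$$
The images are disjoint, because $\chi_1$ is unchanged and determines the piece. The element $e_{12}(-5)$ moves $v$ by at most $5\epsilon$, and each $e_{12}(-x_n)$ moves it by at most $\epsilon$. Adding the contribution of $W$, we get
\begin{equation}
\label{two}
m(A\cup B)\leq m(C)+(2+\sqrt{k+25})\,\epsilon\leq m(C)+(L-1)\epsilon.
\end{equation}

\emph{Moving $D$ into $C$.} Split $D$ according to the first $i\geq3$ with $\chi_i\neq0$, and apply $e_{i2}(-1)$ to the corresponding piece. The images lie in $\{\chi_1=0,\ \chi_2\neq0\}\subset C$. They are disjoint because $\chi_3,\dots,\chi_{d-1}$ are unchanged. Hence
\begin{equation}
\label{three}
m(D)\leq m(C)+\sqrt{d-3}\,\epsilon\leq m(C)+L\epsilon.
\end{equation}

By~\eqref{one} and the triangle inequality in $\R^2$, and then by~\eqref{two},
$$
\sqrt2\,m(A)\leq\sqrt{m(A)^2+m(B)^2}+\epsilon\leq m(C)+L\epsilon\leq m(A)+L\epsilon.
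$$
Therefore $m(C)\leq m(A)\leq(\sqrt2+1)L\epsilon\leq\frac52L\epsilon$. By~\eqref{two} and~\eqref{three}, both $m(A\cup B)$ and $m(D)$ are at most $\frac72L\epsilon$. So
$$
\|q_Vv\|^2=m(A\cup B)^2+m(C)^2+m(D)^2\leq\frac{49+25+49}{4}\,L^2\epsilon^2\leq32L^2\epsilon^2,
$$
which is~\eqref{column}. $\square$

\section{A spectral gap for six projections}
\label{gap}

We need one inequality for groups of Heisenberg type. The angle $\pi/4$ in its proof is a special case of an estimate in~\cite[\S4]{EJ}, and here it has a direct proof.

\begin{lemma}
\label{heis}
Let $X,Y,Z$ be abelian subgroups of $G$ such that $Z$ centralizes $X$ and $Y$, and $[X,Y]\subset Z$. Suppose that for some $g\in Y$ the commutators $[x,g]$, $x\in X$, generate $Z$. Then
$$
q_Z(q_X+q_Y)+q_Xq_Y+q_Yq_X\ \geq\ \tfrac1{12}\,q_Z.
$$
\end{lemma}
\textbf{Proof:}
The space $\HH^Z$ and its orthogonal complement are invariant under $X$, $Y$ and $Z$, so we may treat them separately. On $\HH^Z$ the groups $X$ and $Y$ commute. There the left side is $2q_Xq_Y\geq0$ and the right side is $0$.

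From now on we work in the complement, where $q_Z=1$. Since $q_X$ and $q_Y$ are idempotent, the left side equals $(q_X+q_Y)^2$. As $(1-1/\sqrt2)^2>1/12$, it suffices to show that $T=p_X+p_Y$ satisfies $T\leq1+1/\sqrt2$.

The group $X'=gXg^{-1}$ lies in $XZ$, so it commutes with $X$. A vector fixed by both $X$ and $X'$ is fixed by $Z$, and is therefore zero. Hence $p_Xp_{X'}=0$. If $u$ is fixed by $Y$, then $p_{X'}u=\rho(g)p_Xu$, and so
$$
2\|p_Xu\|^2=\|p_Xu\|^2+\|p_{X'}u\|^2\leq\|u\|^2.
$$
It follows that $|\la p_Xw,p_Yw\ra|\leq\|p_Xw\|\,\|p_Yw\|/\sqrt2$ for every $w$. Thus
$$
\|Tw\|^2\leq\bigl(1+\tfrac1{\sqrt2}\bigr)\bigl(\|p_Xw\|^2+\|p_Yw\|^2\bigr)=\bigl(1+\tfrac1{\sqrt2}\bigr)\la Tw,w\ra,
$$
which gives the required bound on $T$. $\square$

\medskip

\noindent
\textbf{Proof of Proposition~\ref{sos}:}
Let $(\alpha,\beta,\gamma)$ run over the six orderings of $1,2,3$. Then
\begin{equation}
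\label{identity}
\Delta^2=\sum_{\alpha<\beta}(q_{\alpha\beta}+q_{\beta\alpha})^2
+\sum_{(\alpha,\beta,\gamma)}\Bigl(q_{\alpha\gamma}(q_{\alpha\beta}+q_{\beta\gamma})+q_{\alpha\beta}q_{\beta\gamma}+q_{\beta\gamma}q_{\alpha\beta}\Bigr).
\end{equation}
Indeed, $\Delta^2$ is a sum of $36$ ordered products. The first sum contains the $12$ whose factors involve the same two indices. In each of the other $24$ the factors share exactly one index. It is the first index of both, or the second of both, or the first of one and the second of the other, in either order. These are the four terms in the second sum.

The first sum is positive. To each term of the second sum we apply Lemma~\ref{heis}, with $Z=X_{\alpha\gamma}$ and $\{X,Y\}=\{X_{\alpha\beta},X_{\beta\gamma}\}$. The commutation hypotheses follow from block multiplication. To find $g$, pick $j\in I_\beta$ and note that at least one of $I_\alpha$, $I_\gamma$ has a single element. If $I_\gamma=\{l\}$, take $Y=X_{\beta\gamma}$ and $g=e_{jl}(1)$. If $I_\alpha=\{i\}$, take $Y=X_{\alpha\beta}$ and $g=e_{ij}(1)$. In both cases~\eqref{st} shows that the commutators $[x,g]$ generate $Z$.

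So the term indexed by $(\alpha,\beta,\gamma)$ is at least $q_{\alpha\gamma}/12$, and summing gives $\Delta^2\geq\Delta/12$. $\square$

\medskip

The proof of Theorem~\ref{main} is now complete.

\section{Applications}
\label{applications}

As in~\cite{Kas}, we apply Theorem~\ref{main} to matrix rings. For any ring $\Lambda$ we have
$$
\EL_3(\Mat_l(\Lambda))=\EL_{3l}(\Lambda).
$$
A block elementary matrix is a product of elementary matrices, and~\eqref{st} gives the reverse inclusion. Note also that $|S_{3,k}|\leq12+8k$. Let $U_l$ be the permutation matrix of an $l$-cycle. The products $U_l^ae_{11}U_l^b$ with $a,b\geq0$ give all the matrix units of $\Mat_l(\Lambda)$.

\subsection{Commutative universal lattices}

\textbf{Proof of Theorem~\ref{comm}:}
By Suslin's theorem~\cite{Sus}, $\SL_d(\Lambda)=\EL_d(\Lambda)$ for $\Lambda=\Z[x_1,\dots,x_k]$ and $d\geq3$. This identification is also part of the statement in~\cite{Kas}.

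a) Since $d+k\geq3$, we have $L\leq(\sqrt3+5/\sqrt3)\sqrt{d+k}\leq5\sqrt{d+k}$. Now apply Theorem~\ref{main}. The last inequality in a) follows from $\sqrt{1+y}\leq\sqrt2\,(1+y^{3/2})$ with $y=k/d$.

b) Choose $s$ matrices in $\Mat_l(\Lambda)$ whose entries include all $k$ variables. Together with $U_l$ and $e_{11}$ they generate this ring, because $e_{1i}Me_{j1}=M_{ij}e_{11}$ for every matrix $M$. Apply Theorem~\ref{main} to $\EL_3(\Mat_l(\Lambda))$ with these $s+2$ ring generators. $\square$

\subsection{Expanders of unbounded rank}

\textbf{Proof of Theorem~\ref{exp}:}
Let $\xi$ generate the multiplicative group of $\F_q$. Then $U_l$ and $\xi e_{11}$ generate the ring $\Mat_l(\F_q)$. So the group $\Gamma=\SL_{3l}(\F_q)=\EL_3(\Mat_l(\F_q))$ is generated by the set $S_{3,2}$, which has at most $28$ elements. By Theorem~\ref{main},
$$
\kappa:=\KC(\Gamma;S_{3,2})\geq\frac1{48(3+\sqrt{27})}>\frac1{394}.
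$$
Let $A\subset\Gamma$ with $|A|\leq|\Gamma|/2$. The function $f=1_A-|A|/|\Gamma|$ is orthogonal to the constants in $\ell^2(\Gamma)$, and $\|f\|^2\geq|A|/2$. Hence some $s\in S_{3,2}$ satisfies
$$
2\,|sA\setminus A|=\|sf-f\|^2\geq\kappa^2|A|/2.
$$
Finally, $\kappa^2/4>1.5\times10^{-6}$. $\square$

\subsection{Dense subgroups}

\textbf{Proof of Theorem~\ref{dense}:}
Let $R$ be the subring of $\prod_{l\geq3}\Mat_l(\F_p)$ generated by the two sequences $(U_l)_l$ and $(e_{11})_l$. It maps onto each factor. The factors are simple rings of different orders, so the kernels of these maps are distinct maximal ideals. By the Chinese remainder theorem, $R$ maps onto every finite product of the factors. Therefore $\EL_3(R)$ maps onto every finite product of the groups $\SL_{3l}(\F_p)$, that is, it is dense in their product. It is finitely generated, and it has property \emph{T} by Theorem~\ref{main}. $\square$

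\end{document}
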